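\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{url}
\usepackage{enumerate}
\usepackage[left=20mm,right=20mm,top=24mm,bottom=24mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\set}{\ensuremath{\mathcal}}

\begin{document}
\title{\huge{Tight Bounds on the R\'{e}nyi Entropy via a Single Chord:\\
A Short Proof without Majorization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This paper gives a short and self-contained proof of Sason's bounds on the R\'{e}nyi
entropy, of any positive order, of a function which maps $n$ symbols to $m<n$ labels.
The upper bound for an arbitrary function and the lower bound for the Huffman
construction turn out to be two cases of one comparison lemma. The lemma is proved
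by straightening an arc of the power function into its chord, which makes the merging
of small masses free of cost. No majorization, auxiliary extremal problem or limit
in the alphabet size is needed, and the constant is unchanged. The same chord also
yields Sason's bound on the R\'{e}nyi entropy in terms of the ratio of the largest
mass to the smallest one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A convex function lies below a chord between the endpoints of the chord, and above it
elsewhere. This observation is a classical source of converses to Jensen's inequality,
such as the inequalities of Specht \cite{Specht60} and Ky Fan \cite{Fan66}. It is the
basis of the Mond--Pe\v{c}ari\'{c} method \cite{FMPS05}, and it was used by Binette
\cite{Binette19} to obtain optimal reverse Pinsker inequalities. It is applied here to
the question of how much entropy can be retained when the alphabet of a random
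variable $X$ is reduced from $n$ symbols to $m$ labels.

Cicalese, Gargano and Vaccaro \cite{CGV18} proved that maximizing the Shannon entropy
of $f(X)$ over all such maps $f$ is strongly NP-hard. They bounded the maximum by the
entropy of an explicit random variable $\widetilde{X}_m$, and showed that $n-m$ steps
of the Huffman algorithm come within $0.08608$ bits of this bound. Sason
\cite[Theorem~2]{Sason18} extended these bounds to R\'{e}nyi entropies of all orders
$\alpha>0$, with an explicit gap $v(\alpha)$. His result, restated as
Theorem~\ref{thm:main} below, is our subject. It has applications to guessing and
lossless compression \cite{Sason18}, and to two-stage guessing \cite{GS21}; the
relation of the Huffman construction to number partitioning is studied in \cite{AG20}.

The proof in \cite{Sason18}, which follows the plan of \cite{CGV18}, has three stages.
\begin{enumerate}[1)]
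\item The R\'{e}nyi entropy is minimized under a bound on the ratio of the masses, and the
alphabet size is sent to infinity (see \cite{Sason19} for an extension to $f$-divergences).
\item The output of the Huffman algorithm is split into a head and a tail. The first stage
is applied to the normalized tail, and the two parts are recombined to compare the output
with an auxiliary distribution whose tail is flat.
\item Schur-concavity is combined with four majorization relations from \cite{CGV18},
which link $X$, $f(X)$, $\widetilde{X}_m$ and the auxiliary distribution.
\end{enumerate}
The first stage can be shortened by quoting Ky Fan's inequality, but this leaves the
other two in place.

We replace all three stages by the chain of three inequalities in \eqref{eq:chain}.
The idea is as follows. If $t$ is the smallest mass at the output of the Huffman algorithm,
then no merge creates a mass above $2t$. A cost function which is affine on $[0,2t]$ is
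therefore blind to the choices made by the algorithm. We obtain such a cost from the power
function by using its chord over $[t,2t]$, extended to the left, and the price of this
change is exactly $v(\alpha)$. When the chord degenerates to a tangent, the price is zero
and the same argument gives the upper bound.

Several ingredients are not new. The distribution of $\widetilde{X}_m$, the Huffman
construction and the facts in Lemmata~\ref{lem:level} and~\ref{lem:huffman} come from
\cite{CGV18}. The constant $K$ in Lemma~\ref{lem:chord} is the generalized Kantorovich
constant, and its description by a chord is classical \cite{Fan66,FMPS05}. Setting large
items aside is a familiar device in scheduling (see, e.g., \cite{AAWY98}). Our contribution is
Lemma~\ref{lem:compare} and the derivation of both bounds from it. The known ingredients
are proved here as well.

The paper is organized as follows. Section~\ref{sec:notation} fixes the notation.
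Section~\ref{sec:compare} proves the comparison lemma, and Section~\ref{sec:function}
deduces the main result from it (see Theorem~\ref{thm:main}). For completeness, the
bounded-ratio result \cite[Theorem~1]{Sason18} is also recovered in full (see
Theorem~\ref{thm:ratio} and the Appendix), although the main proof no longer depends on it.

\section{Notation and Preliminaries}
\label{sec:notation}

Let
\begin{itemize}
\item $\set{P}_n$ be the set of probability mass functions on $\{1,\ldots,n\}$, where zero
masses are allowed;
\item $\set{P}_n(\rho)$, for $\rho\geq 1$, consist of those $P\in\set{P}_n$ with
$\max_i P(i)\leq\rho\,\min_i P(i)$;
\item $\set{F}_{n,m}$ be the set of all maps $f\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$.
\end{itemize}
Logarithms are taken to a fixed base larger than~1, and $\ln$ is the natural logarithm.

\begin{definition}[R\'{e}nyi entropy \cite{Renyi61}]
For $P\in\set{P}_n$ and $\alpha\in(0,1)\cup(1,\infty)$,
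\begin{align}
H_\alpha(P):=\frac1{1-\alpha}\,\log\sum_{i=1}^n P^\alpha(i).
\end{align}
The Shannon entropy $H_1(P)$ is the limit of $H_\alpha(P)$ as $\alpha\to1$. We write
$H_\alpha(X)$ for $H_\alpha(P_X)$.
\end{definition}

The ranges $\alpha<1$ and $\alpha>1$ are treated together by means of
\begin{align}
\varphi(x):=\frac{x^\alpha}{\alpha-1},\qquad x\geq0,
\end{align}
which is strictly convex in both ranges. By taking logarithms, for $Q,R\in\set{P}_m$ and $t,K>0$,
\begin{align}
\label{eq:translate}
\sum_{j=1}^m\varphi\Bigl(\frac{Q(j)}{t}\Bigr)\leq K\sum_{j=1}^m\varphi\Bigl(\frac{R(j)}{t}\Bigr)
\quad\Longleftrightarrow\quad
H_\alpha(Q)\geq H_\alpha(R)-\frac{\log K}{\alpha-1}.
\end{align}

If $h$ is convex on $[0,\infty)$ and $h(0)=0$, then $h(x)\leq\frac{x}{y}\,h(y)$ for
$0<x\leq y$. Hence, for non-negative numbers $x_i$ and $y$,
\begin{align}
\label{eq:superadd}
\sum_i h(x_i)\leq h(y)\qquad\text{if }\ \sum_i x_i=y,\ \text{ or if }\ \sum_i x_i\leq y\text{ and }h\geq0.
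\end{align}

Finally, for $\rho>1$ and $\alpha\neq1$, define the positive numbers
\begin{align}
A:=\frac{\rho^\alpha-1}{\alpha(\rho-1)},\qquad
B:=\frac{\rho^\alpha-\rho}{(\alpha-1)(\rho-1)},\qquad
K:=A^\alpha B^{1-\alpha},
\end{align}
with $A=B=K:=1$ for $\rho=1$, and let
\begin{align}
\label{eq:c}
c_\alpha(\rho):=\frac{\log K}{\alpha-1}=\frac{\alpha}{\alpha-1}\,\log A-\log B.
\end{align}
Thus $c_\alpha(1)=0$. We define $c_1(\rho)$ as the limit for $\alpha\to1$. Since $A=1$ at
$\alpha=1$, differentiating $\log A$ at this point gives, for $\rho>1$,
\begin{align}
\label{eq:c1}
c_1(\rho)=\frac{\rho\log\rho}{\rho-1}-\log\Bigl(\frac{\mathrm{e}\,\rho\ln\rho}{\rho-1}\Bigr),
\end{align}
which is the logarithm of Specht's ratio \cite{Specht60,FMPS05}.

\section{A Comparison Lemma for the R\'{e}nyi Entropy}
\label{sec:compare}

The first lemma says that a chord of $\varphi$ is a tangent of $K\varphi$.

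\begin{lemma}
\label{lem:chord}
Let $\alpha\neq1$ and $\rho\geq1$. Let $L$ be the affine function which agrees with $\varphi$
at $1$ and $\rho$ (for $\rho=1$, the tangent to $\varphi$ at~$1$). Then $L\leq K\varphi$ and
$\varphi\leq K\varphi$ on $[0,\infty)$. In particular, $c_\alpha(\rho)\geq0$.
\end{lemma}

\begin{IEEEproof}
We have $L(x)=\frac{\alpha A}{\alpha-1}\,x-B$. At $x=B/A$, both $L$ and the convex function
$K\varphi$ have the value $\frac{B}{\alpha-1}$ and the slope $\frac{\alpha A}{\alpha-1}$, so
$L\leq K\varphi$. At $x=1$ this reads $\frac{K-1}{\alpha-1}\geq0$, which gives the other two claims.
\end{IEEEproof}

\begin{lemma}[comparison]
\label{lem:compare}
Let $Q,R\in\set{P}_m$, $\rho\geq1$, $t:=\min_j Q(j)$ and $J:=\{j: Q(j)>\rho t\}$. Suppose that
the masses indexed by $J$ can be packed into $R$; that is, some map
$g\colon J\to\{1,\ldots,m\}$ satisfies
\begin{align}
\label{eq:pack}
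\sum_{j\in J:\;g(j)=k}Q(j)\leq R(k),\qquad k=1,\ldots,m.
\end{align}
Then, for every $\alpha>0$,
\begin{align}
H_\alpha(Q)\geq H_\alpha(R)-c_\alpha(\rho).
\end{align}
\end{lemma}

\begin{IEEEproof}
By continuity, we may assume that $\alpha\neq1$. If $t=0$, then both sides of \eqref{eq:pack}
sum to~1 over $k$, so they are equal for each $k$. In this case, \eqref{eq:superadd} with
$h=\varphi$ gives $H_\alpha(Q)\geq H_\alpha(R)$, which suffices.

Let $t>0$, and put $x_j:=Q(j)/t\geq1$ and $y_k:=R(k)/t$. The convex function $\varphi-L$ is
non-positive on $[1,\rho]$, zero at $\rho$, and non-negative beyond $\rho$. Therefore
\begin{align}
h(x):=\begin{dcases}0,&0\leq x\leq\rho,\\ \varphi(x)-L(x),&x>\rho\end{dcases}
\end{align}
is convex and non-negative, and
\begin{align}
\label{eq:chain}
\sum_{j=1}^m\varphi(x_j)
\;\leq\;\sum_{j=1}^m L(x_j)+\sum_{j\in J}h(x_j)
\;\leq\;\sum_{k=1}^m L(y_k)+\sum_{k=1}^m h(y_k)
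\;\leq\;K\sum_{k=1}^m\varphi(y_k).
\end{align}
The first inequality holds since $x_j\in[1,\rho]$ for $j\notin J$. In the second, the two sums
of $L$ are equal because $L$ is affine and $\sum_j x_j=\sum_k y_k$, and the sums of $h$ are
compared by \eqref{eq:pack} and \eqref{eq:superadd}. The third holds by Lemma~\ref{lem:chord},
since $L+h$ equals $L$ or $\varphi$ at each point. Now apply \eqref{eq:translate}.
\end{IEEEproof}

\vspace*{0.1cm}
When $J$ is empty and $R$ is equiprobable, Lemma~\ref{lem:compare} reduces to the classical
Kantorovich-type inequality
\begin{align}
\label{eq:ratio}
H_\alpha(P)\geq\log n-c_\alpha(\rho),\qquad P\in\set{P}_n(\rho).
\end{align}
The remainder of this section records the precise form of \eqref{eq:ratio} given in
\cite[Theorem~1]{Sason18}. It is not used in the proof of Theorem~\ref{thm:main}.

For $\rho>1$, let
\begin{align}
c_\alpha^{(n)}(\rho):=\log n-\min_{P\in\set{P}_n(\rho)}H_\alpha(P).
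\end{align}
For $0\leq k\leq n$, let $W_{n,k}\in\set{P}_n(\rho)$ be proportional to
$(\rho,\ldots,\rho,1,\ldots,1)$, with $k$ entries equal to $\rho$. For
$\beta\in\Gamma:=\bigl[\frac1{1+(n-1)\rho},\frac1n\bigr]$, let $Q_\beta\in\set{P}_n$ consist of
$i_\beta:=\bigl\lfloor\frac{1-n\beta}{(\rho-1)\beta}\bigr\rfloor$ masses $\rho\beta$, one
mass which brings the total to~1, and $n-i_\beta-1$ masses $\beta$, in this order.

\begin{theorem}
\label{thm:ratio}
Let $\alpha>0$, $\rho>1$ and $n\geq2$. Then,
\begin{enumerate}[a)]
\item The minimum which defines $c_\alpha^{(n)}(\rho)$ satisfies
\begin{align}
\label{eq:finite}
\min_{P\in\set{P}_n(\rho)}H_\alpha(P)=\min_{\beta\in\Gamma}H_\alpha(Q_\beta)
=\min_{0\leq k\leq n-1}H_\alpha(W_{n,k}).
\end{align}
\item $c_\alpha^{(n)}(\rho)\to c_\alpha(\rho)$ as $n\to\infty$, and
\begin{align}
\label{eq:order}
0\leq c_\alpha^{(n)}(\rho)\leq c_\alpha^{(2n)}(\rho)\leq c_\alpha(\rho)\leq\log\rho.
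\end{align}
Moreover, $c_\alpha(\rho)\to0$ as $\rho\downarrow1$, and $c_\alpha(\rho)\to\log\rho$ as $\alpha\to\infty$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{remark}
For $\alpha\neq1$, the limit is written in \cite[Lemma~4]{Sason18} as
$\frac1{\alpha-1}\log B-\frac{\alpha}{\alpha-1}\log\frac{B}{A}$, with $B$ and $B/A$ expanded;
this equals \eqref{eq:c}. The last expression in \eqref{eq:finite} replaces the optimization
over a real parameter in \cite{Sason18} by a finite one.
\end{remark}

\section{The Extreme R\'{e}nyi Entropies of a Function of a Random Variable}
\label{sec:function}

Let $2\leq m<n$, and let $X$ take values in $\{1,\ldots,n\}$ with masses $p_i:=P_X(i)$, where
$p_1\geq\ldots\geq p_n\geq0$. The main result involves three objects.
\begin{itemize}
\item If $p_1<\frac1m$, let $n^\ast:=0$. Otherwise, let $n^\ast$ be the largest
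$i\in\{1,\ldots,m-1\}$ for which
\begin{align}
\label{eq:nstar}
(m-i)\,p_i\geq\sum_{j>i}p_j.
\end{align}
(For $i=1$, this condition is equivalent to $p_1\geq\frac1m$.) The random variable
$\widetilde{X}_m$ has the $m$ masses
\begin{align}
(r_1,\ldots,r_m):=(p_1,\ldots,p_{n^\ast},\lambda,\ldots,\lambda),\qquad
\lambda:=\frac1{m-n^\ast}\sum_{j>n^\ast}p_j.
\end{align}
\item The map $f^\ast\in\set{F}_{n,m}$ is obtained by $n-m$ steps of the Huffman algorithm.
Starting with $n$ singleton classes, each step merges two classes of smallest mass, with
ties broken arbitrarily. The $m$ final classes are the preimages of the labels.
\item The random variable $\widetilde{Y}_m$ has the $m$ masses
\begin{align}
(w_1,\ldots,w_m):=(p_1+\ldots+p_{n-m+1},\;p_{n-m+2},\ldots,p_n).
\end{align}
\end{itemize}

\begin{theorem}[{\cite[Theorem~2]{Sason18}}]
\label{thm:main}
Let $\alpha>0$, and let
\begin{align}
v(\alpha):=c_\alpha(2)=
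\begin{dcases}
\log\Bigl(\frac{\alpha-1}{2^\alpha-2}\Bigr)-\frac{\alpha}{\alpha-1}\,\log\Bigl(\frac{\alpha}{2^\alpha-1}\Bigr),&\alpha\neq1,\\[0.1cm]
\log\Bigl(\frac{2}{\mathrm{e}\ln2}\Bigr),&\alpha=1.
\end{dcases}
\end{align}
Then,
\begin{enumerate}[a)]
\item The largest entropy satisfies
\begin{align}
H_\alpha(\widetilde{X}_m)-v(\alpha)\leq\max_{f\in\set{F}_{n,m}}H_\alpha\bigl(f(X)\bigr)\leq H_\alpha(\widetilde{X}_m).
\end{align}
\item The map $f^\ast$, which does not depend on $\alpha$, satisfies
\begin{align}
H_\alpha(\widetilde{X}_m)-v(\alpha)\leq H_\alpha\bigl(f^\ast(X)\bigr)\leq H_\alpha(\widetilde{X}_m).
\end{align}
\item The minimum of $H_\alpha\bigl(f(X)\bigr)$ over all surjective $f\in\set{F}_{n,m}$ is
$H_\alpha(\widetilde{Y}_m)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Surjectivity is assumed in \cite{CGV18} and left implicit in \cite{Sason18}. It is needed in
Item~c), since a constant map has zero entropy. Item~a) holds with or without it, because
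$f^\ast$ is surjective.
\end{remark}

Two observations from \cite{CGV18} are needed to check the hypothesis of Lemma~\ref{lem:compare}.

\begin{lemma}
\label{lem:level}
$r_i=\max\{p_i,\lambda\}$ for $i=1,\ldots,m$.
\end{lemma}

\begin{IEEEproof}
If $n^\ast\geq1$, then $p_{n^\ast}\geq\lambda$ by \eqref{eq:nstar}. Furthermore,
$(m-n^\ast-1)\,p_{n^\ast+1}\leq\sum_{j>n^\ast+1}p_j$: this is trivial if $n^\ast=m-1$, and
otherwise it holds because \eqref{eq:nstar} fails at $i=n^\ast+1$. Adding $p_{n^\ast+1}$ to
both sides gives $p_{n^\ast+1}\leq\lambda$.
\end{IEEEproof}

\begin{lemma}
\label{lem:huffman}
Let $t$ be the smallest mass of a final class of the Huffman procedure. Then every final
class of mass larger than $2t$ is a singleton.
\end{lemma}

\begin{IEEEproof}
After a step which merges masses $x\leq y$, all masses are at least $y$, and later steps
preserve this property. Hence $y\leq t$, and $x+y\leq2t$.
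\end{IEEEproof}

\vspace*{0.1cm}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
{\em The upper bound.} Given $f\in\set{F}_{n,m}$, apply Lemma~\ref{lem:compare} with
\begin{align*}
Q=P_{\widetilde{X}_m},\qquad R=P_{f(X)},\qquad\rho=1.
\end{align*}
By Lemma~\ref{lem:level}, $t=r_m=\lambda$, and $Q(j)=p_j$ for $j\in J$. The restriction of $f$
to $J$ therefore satisfies \eqref{eq:pack}, and
$H_\alpha(\widetilde{X}_m)\geq H_\alpha\bigl(f(X)\bigr)$.

{\em The lower bound.} Apply Lemma~\ref{lem:compare} with
\begin{align*}
Q=P_{f^\ast(X)},\qquad R=P_{\widetilde{X}_m},\qquad\rho=2.
\end{align*}
By Lemma~\ref{lem:huffman}, the masses indexed by $J$ are those of at most $m$ distinct
symbols of $X$. The $k$-th largest of them is thus at most $p_k$, and $p_k\leq r_k$ by
Lemma~\ref{lem:level}. Sending it to $k$ satisfies \eqref{eq:pack}, and
$H_\alpha\bigl(f^\ast(X)\bigr)\geq H_\alpha(\widetilde{X}_m)-v(\alpha)$. This proves
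Items~a) and~b).

{\em The minimum.} The distribution of $\widetilde{Y}_m$ is attained by merging the first
$n-m+1$ symbols. Let $f$ be any surjective map, labeled so that the masses of $f(X)$ are
$q_1\geq\ldots\geq q_m$. For $j\geq2$, the preimage of $\{j,\ldots,m\}$ has at least $m-j+1$
elements, so it contains a symbol $i\leq n-m+j$. Consequently,
\begin{align}
w_j=p_{n-m+j}\leq p_i\leq q_{f(i)}\leq q_j\leq q_1.
\end{align}
For $\alpha\neq1$, the convex function $\psi(x):=\varphi(x)-\varphi'(q_1)\,x$ is minimal at
$q_1$, and hence it is non-increasing on $[0,q_1]$. Thus $\psi(q_j)\leq\psi(w_j)$ for every $j$,
including $j=1$. On summing over $j$ the linear terms cancel, and \eqref{eq:translate} with
$t=K=1$ gives $H_\alpha\bigl(f(X)\bigr)\geq H_\alpha(\widetilde{Y}_m)$. The case $\alpha=1$
follows by continuity.
\end{IEEEproof}

\begin{remark}
The chord also shows that no smaller function of $\alpha$ alone can replace $v(\alpha)$ in
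Item~a). Let $X$ be equiprobable on $n=m+k$ symbols with $1\leq k<m$, so that
$H_\alpha(\widetilde{X}_m)=\log m$. Take $\rho=2$ and $\alpha\neq1$. Then $\varphi\geq L$ at all
non-negative integers, with equality at $1$ and $2$. For every $f$, the numbers
$nP_{f(X)}(j)$ are $m$ integers with sum $n$, so $\sum_j\varphi\bigl(nP_{f(X)}(j)\bigr)$ is
minimized when $k$ of them are~$2$ and the others are~$1$. Hence
$\max_f H_\alpha\bigl(f(X)\bigr)=H_\alpha(W_{m,k})$, also for $\alpha=1$ by continuity.
By Theorem~\ref{thm:ratio}, the largest of the gaps $\log m-H_\alpha(W_{m,k})$ is
$c_\alpha^{(m)}(2)$, which tends to $v(\alpha)$ as $m\to\infty$.
\end{remark}

\appendix[Proof of Theorem~\ref{thm:ratio}]

{\em Item a).} Let $P\in\set{P}_n(\rho)$. The vector $P/\min_iP(i)$ lies in the cube
$[1,\rho]^n$, so it is a convex combination of the vertices. After normalization, $P$ is a
convex combination of permutations of $W_{n,0},\ldots,W_{n,n}$, where $W_{n,n}=W_{n,0}$. Since
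$P\mapsto\sum_i\varphi\bigl(P(i)\bigr)$ is convex and symmetric, \eqref{eq:translate} gives
$H_\alpha(P)\geq\min_kH_\alpha(W_{n,k})$ for $\alpha\neq1$, and the case $\alpha=1$ follows by
continuity. Thus the first and last expressions in \eqref{eq:finite} are equal.

For $\beta\in\Gamma$, let $s:=\frac{1-n\beta}{(\rho-1)\beta}$, which ranges over $[0,n-1]$. The
middle mass of $Q_\beta$ is $\beta+(\rho-1)\beta\,(s-\lfloor s\rfloor)\in[\beta,\rho\beta)$, so
$Q_\beta\in\set{P}_n(\rho)$; moreover, $Q_\beta=W_{n,k}$ when $s=k$. The middle expression in
\eqref{eq:finite} therefore lies between the other two.

{\em Item b).} For $x\in[0,1]$, let $u:=1+(\rho-1)x\in[1,\rho]$ and
\begin{align}
F(x):=
\begin{dcases}
\frac1{\alpha-1}\,\log\frac{1+(\rho^\alpha-1)x}{u^\alpha}
=\frac1{\alpha-1}\,\log\frac{L(u)}{\varphi(u)},&\alpha\neq1,\\[0.1cm]
\Bigl(1-\frac1u\Bigr)\frac{\rho\log\rho}{\rho-1}-\log u,&\alpha=1.
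\end{dcases}
\end{align}
Substitution gives $\log n-H_\alpha(W_{n,k})=F(k/n)$, so by Item~a)
\begin{align}
c_\alpha^{(n)}(\rho)=\max_{0\leq k\leq n}F(k/n).
\end{align}
The first two inequalities in \eqref{eq:order} follow from $F(0)=0$ and
$\frac{k}{n}=\frac{2k}{2n}$, and the third is \eqref{eq:ratio}. Since $F$ is continuous,
$c_\alpha^{(n)}(\rho)\to\max F\leq c_\alpha(\rho)$.

The value $c_\alpha(\rho)$ is attained by $F$. For $\alpha\neq1$, take $u=B/A$. By
Lemma~\ref{lem:chord} and its proof, $L(u)=K\varphi(u)\geq\varphi(u)$, and this forces
$u\in[1,\rho]$ because $L<\varphi$ outside that interval. For $\alpha=1$, take
$u=\frac{\rho\ln\rho}{\rho-1}$, which lies in $[1,\rho]$ since
$1-\frac1\rho\leq\ln\rho\leq\rho-1$, and compare with \eqref{eq:c1}.

Every $P\in\set{P}_n(\rho)$ satisfies $H_\alpha(P)\geq-\log\max_iP(i)\geq\log\frac{n}{\rho}$.
Letting $n\to\infty$ gives $c_\alpha(\rho)\leq\log\rho$, which completes \eqref{eq:order} and
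yields the limit as $\rho\downarrow1$. Finally,
$c_\alpha(\rho)=\frac{\log A}{\alpha-1}+\log\frac{A}{B}$, where
$\frac{\log A}{\alpha-1}\to\log\rho$ and $\frac{A}{B}\to1$ as $\alpha\to\infty$.

\end{document}
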